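\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,hyperref}
\usepackage[margin=3cm]{geometry}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\cP}{\mathcal P}
\newcommand{\cL}{\mathcal L}
\newcommand{\cF}{\mathcal F}
\newcommand{\cU}{\mathcal U}
\newcommand{\cC}{\mathcal C}
\newcommand{\cD}{\mathcal D}
\newcommand{\fg}{\mathfrak g}
\newcommand{\fz}{\mathfrak z}
\newcommand{\e}{\varepsilon}
\DeclareMathOperator{\df}{def}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\spn}{span}
\DeclareMathOperator{\rk}{rk}

\title[Smooth quadrangles with non-compact automorphism group]
{On smooth generalized quadrangles\\ with non-compact automorphism group}
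\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that a smooth generalized quadrangle with non-compact automorphism group is a Moufang quadrangle. This is an analogue of the Ferrand--Obata theorem for spherical buildings of type $C_2$. It requires no homogeneity, no constant rank condition and no restriction on the parameters. It follows that a single non-trivial root elation forces the Moufang property, and that the non-Moufang quadrangles of isoparametric hypersurfaces have compact automorphism groups.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

A {\it generalized quadrangle} is a geometry $\Delta=(\cP,\cL,\cF)$ of points, lines and flags with the following properties. Every element is incident with at least three others, two points lie on at most one line, and for every non-incident pair $(z,L)$ exactly one point $\pi(z,L)$ of $L$ is joined to $z$ by a line $\lambda(z,L)$. These are the thick spherical buildings of type $C_2$.

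The quadrangle is {\it smooth} if $\cP$ and $\cL$ are compact connected $C^\infty$-manifolds, $\cF$ is closed in $\cP\times\cL$, and the maps $\pi,\lambda$ are smooth. The lines, seen as sets of points, and the pencils of lines are then topological spheres \cite{K1}, whose dimensions $m,n\geq1$ are the {\it parameters} of $\Delta$. We denote by $G$ the group of continuous type-preserving automorphisms, with the compact-open topology. All its elements are smooth \cite{BK}.

A {\it root elation} for a path $(v_0,\dots,v_4)$ in the incidence graph is an automorphism fixing all elements incident with $v_1$, $v_2$ or $v_3$. The quadrangle is {\it Moufang} if, for every such path, the root elations are transitive on the ordinary quadrangles containing it. The compact connected Moufang quadrangles are the buildings of the simple Lie groups with restricted root system $B_2$ or $BC_2$ \cite{GKK}. There are many other smooth quadrangles. By Immervoll \cite{Im}, every closed isoparametric hypersurface with four principal curvatures in a sphere is the flag space of one, and the Clifford hypersurfaces of \cite{FKM} give infinitely many that are not Moufang \cite{Th}.

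It is a basic problem of topological geometry to find out how much symmetry forces the Moufang property. Burns and Spatzier \cite{BS} showed that transitivity on the ordered ordinary quadrangles suffices. Grundh\"ofer, Knarr and Kramer \cite{GKK} weakened this to flag-transitivity, and Kramer \cite{K2} to point-transitivity when $\cP$ is $9$-connected. Quadrangles with several axes of symmetry were studied in \cite{SV}. For smooth projective planes, Otte \cite{Ot} proved that translation planes are classical, and B\"odi \cite{Bd} obtained the same conclusion when the automorphism group has large dimension.

In rank one much less is needed. A closed conformal Riemannian or strictly pseudoconvex CR manifold with non-compact automorphism group is the standard sphere \cite{Fe,Ob,Sc}, and this extends to all regular parabolic geometries of rank one \cite{Fr}. We show that smooth quadrangles behave in the same way.

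\begin{theorem}\label{T1}
A smooth generalized quadrangle with non-compact automorphism group is a Moufang quadrangle.
\end{theorem}

The group is not assumed to have positive dimension. Smoothness cannot be dropped: ovals other than conics in the real projective plane give compact connected non-Moufang quadrangles with a translation group $\R^3$, see \cite{Sh}. Theorem \ref{T1} leads to the following characterizations.

\begin{theorem}\label{T2}
For a smooth generalized quadrangle $\Delta$ the following are equivalent:
\begin{itemize}
\item[$(i)$] $\Delta$ is a Moufang quadrangle,
\item[$(ii)$] $G$ is not compact,
\item[$(iii)$] $G$ contains a non-trivial root elation,
\item[$(iv)$] the stabilizer of some point $p$ is transitive on the points not collinear with $p$,
\item[$(v)$] $G$ has a dense orbit on $\cF$.
\end{itemize}
\end{theorem}

In particular, smooth elation and translation quadrangles are Moufang, which is the counterpart of Otte's theorem. To our knowledge, compactness of the full automorphism group was not known even for the Clifford quadrangles.

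\begin{theorem}\label{T3}
The quadrangle of a closed isoparametric hypersurface with four principal curvatures in a sphere is Moufang, or its automorphism group is a compact Lie group. The latter holds whenever the unordered pair of multiplicities is none of
$$(1,k),\quad(2,2),\quad(2,2k-1),\quad(4,4k-1),\quad(4,5),\quad(6,9).$$
\end{theorem}

The flag space carries two integrable distributions and a Levi bracket between them, as for a CR structure. No ranks are assumed constant, so Tanaka's theory \cite{Ta} does not provide a Cartan connection. Instead we compare $\Delta$ with a graded nilpotent model at one point, and pull the symmetries of the model back by contracting automorphisms. We scale twice, first along an arbitrary divergent sequence and then along the parabolic flow that it produces. This scheme is borrowed from the work of Bedford and Pinchuk \cite{BP} on domains in $\mathbb C^2$, see also \cite{Fk}. Generalized polygons other than quadrangles are not treated here.

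\medskip\noindent
{\it Structure of the paper.}
In \S\ref{sec:2} we collect the infinitesimal geometry of smooth quadrangles. In \S\ref{sec:3} we prove a compactness lemma for approximate symmetries and deduce that a non-compact $G$ contains a flow of central or axial collineations. In \S\ref{sec:4} we show that, near the centre of such a flow, the lines are tangent to a distribution up to an error of second order. This gives a Heisenberg-type model, whose translations and dilations are turned into automorphisms in \S\ref{sec:5}. The three theorems are proved in \S\ref{sec:5.2}.

\medskip\noindent
{\it Notations.}
We write $\cL_z$ for the pencil of $z$ and $z^\perp$ for the union of its lines. Points are {\it opposite} if they are not collinear, lines are opposite if they do not meet, and $\cU_p=\cP\setminus p^\perp$. Norms and distances refer to fixed Riemannian metrics, $|\xi|_K$ is the supremum norm on $K$, and $C$ denotes constants independent of the index $k$. Every statement has a dual, with points and lines interchanged.

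\section{Some background on smooth quadrangles}\label{sec:2}

\subsection{Tangent spaces and coordinates}\label{sec:2.1}

The maps $\pi,\lambda$ induce diffeomorphisms, called {\it projections}, between opposite lines and between the pencils of opposite points. Locally $\cF$ is the image of the smooth idempotent $(z,L)\mapsto(\pi(\pi(z,N),L),L)$, with $N$ a fixed line opposite to $L$. So $\cF$ is a submanifold, and it is a smooth bundle over both $\cL$ and $\cP$.

For a flag $(z,M)$ we set $E_z(M)=T_M\cL_z$. A vector $Y\in T_M\cL$ is an infinitesimal motion of $M$. Its normal velocity at $z$ is the class $Y(z)\in T_z\cP/T_zM$ of any $\dot z$ with $(\dot z,Y)\in T\cF$. This identifies $T_M\cL/E_z(M)$ with $T_z\cP/T_zM$.

\begin{lemma}\label{lem:basic}
Let $z,u$ be distinct points of a line $M$, and let $M'\neq M$ be a line through $z$.
\begin{itemize}
\item[$(i)$] The pairs of distinct collinear points form a submanifold of $\cP\times\cP$, on which the joining line is a smooth function. Its fibres $u^\perp\setminus\{u\}$ are submanifolds of dimension $m+n$.
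\item[$(ii)$] $T_z\cP=T_zu^\perp\oplus T_zM'$. In particular $T_zM\cap T_zM'=0$ and, dually, $E_z(M)\cap E_u(M)=0$.
\item[$(iii)$] The map $Y\mapsto Y(z)$ is an isomorphism $E_u(M)\to T_zu^\perp/T_zM$. Consequently
\begin{equation}\label{eq:normal}
T_z\cP/T_zu^\perp\cong T_M\cL/\bigl(E_z(M)+E_u(M)\bigr)\cong T_u\cP/T_uz^\perp.
\end{equation}
\end{itemize}
\end{lemma}

\begin{proof}
The paths $(u,M,z,M')$ form a manifold, which is mapped diffeomorphically onto the set of non-incident pairs $(u,M')$. Hence $\dim\cL=m+2n$ and, dually, $\dim\cP=2m+n$. For fixed $u$, injectivity of the differential says that $(M,z)\mapsto z$ is an immersion whose tangent space meets $T_zM'$ trivially. The joining line is continuous because $\cF$ is compact. This gives $(i)$ and $(ii)$, and $(iii)$ follows.
\end{proof}

If moreover $u'\in M'\setminus\{z\}$, we obtain a splitting that depends continuously on $(z,u,u')$:
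\begin{equation}\label{eq:split}
T_z\cP=T_zM\oplus T_zM'\oplus\bigl(T_zu^\perp\cap T_zu'^\perp\bigr).
\end{equation}

An {\it ordinary quadrangle} is a cycle $(v_0,\dots,v_7)$ in the incidence graph, with indices modulo $8$. If $v_0$ is a point, then
\begin{equation}\label{eq:coord}
z\mapsto\bigl(\pi(z,v_1),\ \lambda(v_6,\lambda(z,v_1)),\ \pi(z,v_7)\bigr)
\end{equation}
is a bijection from $\cU_{v_0}$ onto $(v_1\setminus\{v_0\})\times(\cL_{v_6}\setminus\{v_7\})\times(v_7\setminus\{v_0\})$. Both this map and its inverse are compositions of projections, so they are jointly continuous in the argument and the ordinary quadrangle. In particular each $\cU_p$ is connected. It is also open and dense.

A line that meets $\cU_p$ has exactly one point outside $\cU_p$. Thus every $z\in\cU_p$ starts a path $(z,M,u,M',z')$ with $u,z'\in\cU_p$. Keeping $M'$ and $z'$ fixed, we can deform this path continuously with $z$. By connectedness, a point of $\cU_p$ is joined to all points of a compact subset of $\cU_p$ by curves of bounded length, which stay in a compact subset of $\cU_p$ and consist of finitely many arcs lying on lines. We call them {\it polygonal paths}.

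\subsection{The Levi bracket}\label{sec:2.2}

Let $(z,M)$ be a flag, $X\in E_z(M)$ and $v\in T_zM$. The normal field $u\mapsto X(u)$ along $M$ vanishes at $z$, and we denote its derivative in the direction $v$ by
$$[X,v]\in T_z\cP/T_zM=T_M\cL/E_z(M).$$
Then $[X,\cdot]$ is the derivative of the subspace $T_zM$ when $M$ turns around $z$ with velocity $X$. Likewise $-[\cdot,v]$ is the derivative of the subspace $E_z(M)$ when $z$ moves on $M$ with velocity $v$.

We call the bracket {\it nonsingular} if $[X,v]\neq0$ for all non-zero $X$ and $v$. The {\it cone} at $z$ is
$$\cC_z=\bigcup_{M\ni z}T_zM\setminus\{0\}.$$
Suppose that the bracket is nonsingular at all flags through $z$. Then $M\mapsto T_zM$ embeds $\cL_z$ in the Grassmannian, and $\cC_z$ is a submanifold of dimension $m+n$ with $T_v\cC_z/T_zM=[E_z(M),v]$.

\subsection{Infinitesimal automorphisms}\label{sec:2.3}

\begin{definition}
The {\it defect} of a continuous vector field $\xi$ on a compact set $K\subset\cP$ is
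$$\df_K\xi=\sup_{M\cap K\neq\emptyset}\ \inf_{Y\in T_M\cL}\ \sup_{z\in M\cap K}\bigl|(\xi(z)\bmod T_zM)-Y(z)\bigr|.$$
We denote by $\fg$ the space of smooth vector fields on $\cP$ with zero defect.
\end{definition}

By Lemma \ref{lem:basic}, a vector $Y$ is determined smoothly by its values at two points. So $\xi\in\fg$ induces a smooth field $M\mapsto\xi(M)$ on $\cL$, and the pair is tangent to $\cF$. Thus $\fg$ consists of the generators of smooth flows in $G$.

Let $\fz_p$ be the space of those $\xi\in\fg$ that vanish on $p^\perp$. We call $p$ a {\it centre} if $\fz_p\neq0$. The dual notion is that of an {\it axis}.

\begin{lemma}\label{lem:criterion}
Let $\xi\in\fg$. If $\xi(z)\in T_zy^\perp$ for all $z\in\cU_p$ and $y\in p^\perp\cap z^\perp$, then $\xi\in\fz_p$.
\end{lemma}

\begin{proof}
Let $\varphi_t$ be the flow of $\xi$ and $y\in p^\perp\setminus\{p\}$. For small $t$, the sets $y^\perp$ and $\varphi_t(y)^\perp$ share a submanifold of dimension $m+n$. For two distinct points such an intersection is a line or a copy of a pencil. Hence $\varphi_t(y)=y$.
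\end{proof}

\section{From non-compactness to central flows}\label{sec:3}

\subsection{Contracting sequences}\label{sec:3.1}

\begin{definition}
A sequence $g_k\in G$ {\it contracts from $p^-$ to $p^+$} if $g_k\to p^+$ locally uniformly on $\cU_{p^-}$, and there are points $w_k\to p^-$ such that $g_kw_k$ tends to a point opposite to $p^+$.
\end{definition}

In this subsection limits are taken along a fixed non-principal ultrafilter. Given $g_k\in G$ and a sequence $x=(x_k)$ of points or of lines, we put
$$x^-=\lim x_k,\qquad x^+=\lim g_kx_k.$$
A sequence of ordinary quadrangles $(v_0,\dots,v_7)$ is {\it stable} if both $(v_i^-)$ and $(v_i^+)$ are ordinary quadrangles. Letting $x,x'$ range over the sequences incident with $v_i$, we say that $v_i$ is
\begin{itemize}
\item {\it forward} if $x^-\neq v_{i-1}^-$ implies $x^+=v_{i+1}^+$,
\item {\it backward} if $x^-\neq v_{i+1}^-$ implies $x^+=v_{i-1}^+$,
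\item {\it neutral} if $x^-=x'^-$ is equivalent to $x^+=x'^+$.
\end{itemize}

\begin{lemma}\label{lem:dyn}
Let $(v_0,\dots,v_7)$ be stable.
\begin{itemize}
\item[$(i)$] Each $v_i$ has exactly one of the three types, and $v_i$ is forward if and only if $v_{i+4}$ is backward.
\item[$(ii)$] If all $v_i$ are neutral, then a subsequence of $g_k$ converges in $G$.
\item[$(iii)$] If $v_0$ is a point, $v_7$ is forward and $v_0$ is not, then a subsequence of $g_k$ contracts from $v_4^-$ to $v_0^+$.
\end{itemize}
\end{lemma}

\begin{proof}
$(i)$ By duality let $v_i$ be a point. For a line $x$ through it put
$$\rho(x)=\frac{|\det(T_{v_i}x\to T_{v_i}\cP/T_{v_i}v_{i+2}^\perp)|}{|\det(T_{v_i}x\to T_{v_i}\cP/T_{v_i}v_{i-2}^\perp)|}\in[0,\infty].$$
This is continuous in $x$ and in the ordinary quadrangle. By Lemma \ref{lem:basic} it is $0$ only at $v_{i+1}$ and $\infty$ only at $v_{i-1}$. Applying $g_k$ to all the data multiplies $\rho$ by a constant $c_k$ independent of $x$. So $v_i$ is forward if $\lim c_k=0$ and backward if $\lim c_k=\infty$.

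In the remaining case $x^-=v_{i+1}^-$ is equivalent to $x^+=v_{i+1}^+$, and similarly for $v_{i-1}$. If $x^-\neq v_{i\pm1}^-$, then the ordinary quadrangles through $v_{i-1},v_i,x,v_{i+4}$ are again stable. Testing on $v_{i+1}$ shows that $v_i$ is neither forward nor backward for them. So the same equivalence holds with $x$ in place of $v_{i+1}$, and $v_i$ is neutral.

The last claim holds because the projection from $v_i$ to $v_{i+4}$ commutes with both limits and sends $v_{i+1},v_{i-1}$ to $v_{i+3},v_{i+5}$.

$(ii)$ Every point is opposite to some point of a given ordinary quadrangle. The coordinates \eqref{eq:coord} therefore show that $z^-$ and $z^+$ determine each other for all sequences of points, and dually for lines. So $g_k$ and $g_k^{-1}$ converge uniformly along the ultrafilter to mutually inverse continuous maps, which preserve $\cF$. (Compare the compactness criteria in \cite{BS,Ra}.)

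$(iii)$ Put $\cU=\cU_{v_4^-}$. By $(i)$, $v_3$ is backward and $v_4$ is not. In particular $x^-\neq v_3^-$ implies $x^+\neq v_3^+$ for lines $x$ through $v_4$.

Let $N$ be a sequence of lines with $N^-$ opposite to $v_3^-$. Let $z,u$ be sequences of points on $N$ with $z^-,u^-\in\cU$ and $z^+=v_0^+$. We claim that $u^+=v_0^+$. Indeed $v_4^+\notin N^+$ and $\lambda(v_4^+,N^+)=\lambda(v_4,N)^+\neq v_3^+$, so $N^+$ is opposite to $v_3^+$. As $v_3$ is backward, $\pi(z^+,v_3^+)=v_2^+=\pi(u^+,v_3^+)$. The projection $N^+\to v_3^+$ is injective, and the claim follows.

Call $a,b\in\cU$ linked if there is a path $(a,N,c,N',b)$ with $c\in\cU$ and $N,N'$ opposite to $v_3^-$. This relation is open and symmetric, and every $a\in\cU$ is linked to some $b$. Any two sequences tending to $a$ and $b$ are joined by paths that tend to the given one. By the claim, if $z^+=v_0^+$ for one sequence with $z^-=a$, then the same holds for every sequence with $z^-=b$.

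Since $\cU$ is connected and contains $v_0^-$, we get $z^+=v_0^+$ whenever $z^-\in\cU$. This is locally uniform convergence along the ultrafilter. A diagonal argument gives the subsequence, with $v_4$ in the role of $(w_k)$.
\end{proof}

\begin{proposition}\label{prop:contract}
If $G$ is not compact then, up to duality, it contains a contracting sequence.
\end{proposition}

\begin{proof}
Let $g_k$ have no convergent subsequence. Call two flags opposite if their points are opposite and their lines are opposite. Such a pair lies in a unique ordinary quadrangle, which depends continuously on it.

Let $\mu$ be a smooth probability measure on $\cF$. The flags opposite to a given one form an open set of full measure. So there is a symmetric compact set $\mathcal K$ of opposite pairs with $\mu\{c:(c,c')\in\mathcal K\}\geq\frac23$ for all $c'$. By Fubini's theorem, each of the conditions
$$(c,g_k^{-1}c')\in\mathcal K,\qquad(g_kc,c')\in\mathcal K$$
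holds on a subset of $\cF\times\cF$ of measure at least $\frac23$. Hence both hold for some $(c_k,c_k')$, and the pairs $(c_k,g_k^{-1}c_k')$ define a stable sequence.

By $(i)$ and $(ii)$ of Lemma \ref{lem:dyn}, some but not all of the $v_i$ are forward. So there is a forward $v_i$ with $v_{i+1}$ not forward, and $(iii)$ or its dual applies.
\end{proof}

\subsection{Approximate symmetries}\label{sec:3.2}

\begin{lemma}\label{lem:korn}
Let $p\in\cP$ and let $\Omega\subset\cU_p$ be open and dense. There is a compact set $K_0\subset\Omega$ with the following properties.
\begin{itemize}
\item[$(i)$] Every compact $K\subset\cU_p$ lies in a compact $\widehat K\subset\cU_p$ such that all continuous vector fields on $\widehat K$ satisfy
$|\xi|_{\widehat K}\leq C\bigl(|\xi|_{K_0}+\df_{\widehat K}\xi\bigr)$.
\item[$(ii)$] Let $\xi_k$ be continuous vector fields, defined on any given compact $K\subset\cU_p$ for large $k$, with $\df_K\xi_k\to0$. If $|\xi_k|_{K_0}$ is bounded, then a subsequence converges locally uniformly on $\cU_p$ to an element of $\fg$.
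\end{itemize}
\end{lemma}

\begin{proof}
A {\it cross} at $w$ consists of two lines through $w$ and two further points on each of them. Call these points $z_1,\dots,z_4$. By Lemma \ref{lem:basic}, the motion of a line is determined by its normal velocities at two points, and a vector at $w$ is determined by its classes modulo two lines. Taking left inverses by means of the metrics, we get linear maps $a_i:T_{z_i}\cP\to T_w\cP$, smooth in the cross, with
\begin{equation}\label{eq:cross}
\Bigl|\xi(w)-\sum a_i\,\xi(z_i)\Bigr|\leq C\df_K\xi\qquad\text{if }w,z_1,\dots,z_4\in K.
\end{equation}
The constant is locally uniform on the manifold of crosses.

A {\it double cross} is a cross at $w$ together with a cross at each $z_i$ that does not use the line $wz_i$. It has sixteen ends $z_{ij}$. A path $(M,z_i,M',z_{ij})$ depends diffeomorphically on $(M,z_{ij})$, so each map $(w,z_{ij})$ from the manifold of double crosses to $\cP\times\cP$ is a submersion.

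It follows that every $w_0\neq p$ has a double cross with all $z_i\in\cU_p$ and all $z_{ij}\in\Omega$. Apply \eqref{eq:cross} twice and average over nearby double crosses with a smooth compactly supported density. We obtain a neighbourhood $O$ of $w_0$, compact sets $K''\subset\Omega$ and $K''\subset K'\subset\cU_p$, and a smooth kernel $\kappa$ supported in $O\times K''$, such that
\begin{equation}\label{eq:kernel}
\Bigl|\xi(w)-\int\kappa(w,z)\,\xi(z)\,dz\Bigr|\leq C\df_{K'\cup\{w\}}\xi\qquad\text{for }w\in O\cap\cU_p.
\end{equation}

Choose an open neighbourhood $B$ of $p$ whose closure contains no line. Cover $\cP\setminus B$ by finitely many sets $O$, and let $K_0$ and $K_1$ be the unions of the corresponding sets $K''$ and $K'$. Every point of $(K\cup K_1)\cap\overline B$ has a cross with $z_i\in\cU_p\setminus\overline B$. By compactness these crosses can be taken in a compact family, with their $z_i$ in a compact set $K_2\subset\cU_p\setminus B$. Then \eqref{eq:cross} and \eqref{eq:kernel} give $(i)$ with $\widehat K=K\cup K_1\cup K_2$.

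In $(ii)$ the fields are locally bounded by $(i)$. By \eqref{eq:kernel} and the Arzel\`a--Ascoli theorem, a subsequence converges locally uniformly. The limit $\xi$ has zero defect, so it equals the integral in \eqref{eq:kernel}. These integrals extend $\xi$ smoothly to $\cP\setminus\{p\}$, since $\cU_p$ is dense. The defect remains zero by continuity. Finally \eqref{eq:cross}, for a smooth family of crosses near $p$, extends $\xi$ to an element of $\fg$.
\end{proof}

Let $g_k$ contract from $p$ to $p^+$. Fix a chart at $p^+$, write $\partial_v$ for its constant vector fields, and put $\Lambda_k(K)=\sup_{z\in K}\|dg_k(z)^{-1}\|$. A line can be moved with normal velocity $v$ at one prescribed point by some $Y$ with $|Y|\leq C|v|$. So the defect of $\partial_v$ on $g_k(K)$ is at most $C|v|\diam g_k(K)$, and
\begin{equation}\label{eq:defect}
\df_K(g_k^*\partial_v)\leq C\,|v|\,\Lambda_k(K)\diam g_k(K)
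\end{equation}
for compact $K\subset\cU_p$ and large $k$. Insert this in $(i)$ of Lemma \ref{lem:korn} and take the supremum over $|v|=1$. As $\diam g_k(\widehat K)\to0$, the error is absorbed in the left-hand side, and we get
\begin{equation}\label{eq:harnack}
\Lambda_k(K)\leq C\Lambda_k(K_0).
\end{equation}

\begin{proposition}\label{prop:centre}
If a sequence in $G$ contracts from $p$ to $p^+$, then $p$ is a centre or some line through $p$ is an axis.
\end{proposition}

\begin{proof}
By \eqref{eq:defect}, \eqref{eq:harnack} and Lemma \ref{lem:korn}, we may assume that $g_k^*\partial_v/\Lambda_k(K_0)\to\xi_v\in\fg$ for all $v\in T_{p^+}\cP$. The map $v\mapsto\xi_v$ is linear. It is non-zero because the convergence is uniform on $K_0$. Let $w_k\to p$ and $g_kw_k\to w^+\in\cU_{p^+}$. We pass to further subsequences freely.

Assume first that $\xi_v\neq0$ for some $v$ tangent to a line $L'$ through $p^+$. Choose lines $N_k\ni w_k$ with $g_kN_k\to\lambda(w^+,L')$, and let $N_k\to N\ni p$. For $z\in\cU_p$, the lines $\lambda(z,N_k)$ tend to $\lambda(z,N)$ and their images tend to $L'$. Therefore $\xi_v(z)$ is tangent to $\lambda(z,N)$. So $\xi_v(M)=0$ for all lines $M\neq N$ meeting $N\setminus\{p\}$, and by continuity for all lines meeting $N$. Thus $N$ is an axis.

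Assume now that $\xi_v=0$ for all $v\in\cC_{p^+}$. Let $z\in\cU_p$ and $y\in p^\perp\cap z^\perp$. Choose $y_k\in w_k^\perp\cap z^\perp$ with $y_k\to y$, and let $g_ky_k\to y^+$. Then $y^+$ is collinear with both $p^+$ and $w^+$, so $y^+\neq p^+$. Since $g_k$ maps $y_k^\perp$ to $(g_ky_k)^\perp$, we get $\xi_v(z)\in T_zy^\perp$ for $v\in T_{p^+}(y^+)^\perp$. By $(ii)$ of Lemma \ref{lem:basic} and our assumption, this holds for all $v$. So $p$ is a centre by Lemma \ref{lem:criterion}.
\end{proof}

\section{The geometry at a centre}\label{sec:4}

Throughout this section $p$ is a centre, and we write
$$\cU=\cU_p,\qquad\fz=\fz_p,\qquad r=\dim\fz\geq1,\qquad d=2m+n-r.$$

\subsection{Rates of contraction}\label{sec:4.1}

\begin{lemma}\label{lem:flow}
Let $0\neq\zeta\in\fz$ have the flow $\tau_t$, let $L\ni p$ and $y\in L\setminus\{p\}$. Then:
\begin{itemize}
\item[$(i)$] $\zeta$ has no zeros in $\cU$, so that $r$ is finite,
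\item[$(ii)$] $d\tau_t(y)=1+tA_\zeta$, where $A_\zeta$ is linear in $\zeta$ and has kernel $T_yp^\perp$ and image $T_yL$,
\item[$(iii)$] as $|t|\to\infty$, we have $\tau_tM\to L$ for all $M\ni y$, and $\tau_t\to p$ locally uniformly on $\cU$.
\end{itemize}
\end{lemma}

\begin{proof}
If the flow fixes a point of $\cU$, it fixes all lines through it, as they meet $p^\perp$. If it fixes a line not through $p$, it fixes all points of that line, by projection to an opposite line through $p$. Polygonal paths show that the flow is trivial in either case. This proves $(i)$, and shows that $L$ is the only fixed line through $y$.

The map $d\tau_t(y)$ is the identity on $T_yp^\perp$. By \eqref{eq:normal}, the quotient $T_y\cP/T_yp^\perp$ is equivariantly isomorphic to $T_pL'$ for another line $L'\ni p$, so the action on it is trivial too. Hence $d\tau_t(y)=1+tA_\zeta$, with $A_\zeta$ the linear part of $\zeta$ and $A_\zeta^2=0$.

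Let $M\ni y$, $M\neq L$. The limit of $(1+tA_\zeta)T_yM$ exists and is $A_\zeta$-invariant. By compactness of $\cL_y$ it is the tangent space of a line, which is fixed and hence equals $L$. The limit contains $\ker A_\zeta\cap T_yM$ and $A_\zeta T_yM$. As $T_yM\cap T_yL=0$, the map $A_\zeta:T_yM\to T_yL$ is an isomorphism. This gives $(ii)$, and then $\tau_tM\to L$ locally uniformly in $M\not\ni p$. Intersecting two lines gives the rest of $(iii)$.
\end{proof}

From now on $\tau_t$ is the flow of one fixed non-zero element of $\fz$. The sequence $\tau_k$ contracts from $p$ to $p$, with $w_k=\tau_{-k}w$ for any $w\in\cU$.

\begin{lemma}\label{lem:rates}
Let $z\in\cU$, $M\ni z$ and $L=\lambda(p,M)$. Locally uniformly in $(z,M)$:
\begin{itemize}
\item[$(i)$] $k\,d\tau_k|_{T_zM}$ converges to an isomorphism $T_zM\to T_pL$,
\item[$(ii)$] $d\tau_k|_{E_z(M)}$ converges to the isomorphism $E_z(M)\to E_p(L)$ induced by $\lambda(p,\cdot)$,
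\item[$(iii)$] $\|d\tau_k(z)\|=O(k^{-1})$ and $\|d\tau_k(z)^{-1}\|=O(k^2)$.
\end{itemize}
\end{lemma}

\begin{proof}
Take a second line $M'\ni z$, and let $y\in M$ and $y'\in M'$ be the points in $p^\perp$.

$(i)$ We have $T_zM\cong T_z\cP/T_zy'^\perp\cong T_{y'}\cP/T_{y'}z^\perp$. The same identifications at $\tau_kz$ converge to those at $p$. Write $d\tau_k(y')=1+kA$. The elements of $T_{y'}\cP/T_{y'}z^\perp$ are the classes of $Aa$ with $a\in T_{y'}M'$. Now $d\tau_k(Aa)=Aa$, and this is congruent to $-a/k$ modulo $T_{y'}(\tau_kz)^\perp$, because that space contains $a+kAa$. So $k\,d\tau_k$ converges to the isomorphism $Aa\mapsto-a\bmod T_{y'}p^\perp$.

$(ii)$ The map $\tau_k$ sends $N\in\cL_z$ to the line joining $\tau_kz$ and $\pi(p,N)$. Joining is smooth, so $\tau_k|_{\cL_z}$ converges in $C^1$ to the projection $\cL_z\to\cL_p$.

$(iii)$ The map $d\tau_k(z)$ is block diagonal for the splittings \eqref{eq:split} defined by $y,y'$, and the splitting at $\tau_kz$ converges to the one at $p$. The first two blocks are controlled by $(i)$.

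Let $u\in M\setminus\{y,z\}$ and $Y\in E_u(M)$. Then $d\tau_kY$ is bounded by $(ii)$, it vanishes at $\tau_ku$, and $\dist(\tau_ku,\tau_kz)=O(k^{-1})$ by $(i)$. So $d\tau_k=O(k^{-1})$ on $T_zu^\perp/T_zM$. This space and $T_zM'$ span $T_z\cP/T_zM$, which gives the first estimate.

For the second estimate fix $L$, and write $y=\pi(z,L)$, $M=\lambda(z,L)$. Let $\Omega$ be the set of those $z\in\cU$ for which $X\mapsto[X,\cdot]$ is injective at the flag $(y,M)$. It is open. It is dense because the smooth injective map $M\mapsto T_yM$ on $\cL_y$ is an immersion on a dense set. By \eqref{eq:harnack} it is enough to treat compact subsets of $\Omega$.

The third block is identified with $d\tau_k:E_y(M)\to E_y(\tau_kM)$. We have $d\tau_k[X,v]=[d\tau_kX,d\tau_kv]$ and $\|d\tau_{\pm k}(y)\|=O(k)$. Hence $|[X,v]|\leq Ck^2|d\tau_kX|\,|v|$, and so $|X|\leq Ck^2|d\tau_kX|$ on compact subsets of $\Omega$.
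\end{proof}

By $(i)$, for every flag $(z,M)$ with $z\in\cU$ the limit $\psi(u)=\lim k(\tau_ku-\tau_kz)$, taken in a chart at $p$, exists in $C^1_{\rm loc}$. It defines a local diffeomorphism
\begin{equation}\label{eq:psi}
\psi:M\cap\cU\to T_pL,\qquad\psi(z)=0.
\end{equation}

\subsection{The ranks of the Levi bracket}\label{sec:4.2}

Let $(z,M)$ be a flag with $z\in\cU$, and let $M$ meet $L\ni p$ in $y$. For $w\in T_yM$ define
$$\beta_w:E_y(M)\to T_y\cP/T_yz^\perp,\qquad\beta_w(X)=[X,w]\bmod T_yz^\perp.$$
The target is isomorphic to $T_yL$, and $\beta_w(\zeta(M))=A_\zeta w$ for $\zeta\in\fz$. So for $w\neq0$ the image of $\beta_w$ contains the $r$-dimensional space $A_\fz w=\{A_\zeta w:\zeta\in\fz\}$.

\begin{proposition}\label{prop:ranks}
In this situation:
\begin{itemize}
\item[$(i)$] the map \eqref{eq:psi} is bijective,
\item[$(ii)$] the image of $\beta_w$ equals $A_\fz w$ for all $w\neq0$,
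\item[$(iii)$] the Levi bracket is nonsingular at $(p,L)$,
\item[$(iv)$] $\dim\spn\cC_p=d$ and $T_z\cP=\spn\cC_z+\fz(z)$, where $\fz(z)=\{\zeta(z):\zeta\in\fz\}$.
\end{itemize}
\end{proposition}

\begin{proof}
Pass to a subsequence along which $P=\lim k\,d\tau_k(z)$ exists, and put
$$W=\ker P,\qquad Q=T_z\cP/T_zM,\qquad S=T_zy^\perp/T_zM,\qquad E=E_p(L).$$
The space $W$ lies in the third summand of the splitting used in Lemma \ref{lem:rates}. We may thus regard it as a subspace of $S$. It is the kernel of the induced map $\bar P:Q\to T_p\cP/T_pL$.

\smallskip\noindent{\it Step 1: $W\subset\fz(z)$.}
Let $Y\in W$. Put $v_k=d\tau_k(z)Y=o(k^{-1})$ and $\xi_k=\tau_k^*\partial_{v_k}$, so that $\xi_k(z)=Y$. By \eqref{eq:defect} and Lemma \ref{lem:rates}, $\df_K\xi_k=O(k|v_k|)\to0$. For $z'\in\cU$ and $y'\in p^\perp\cap z'^\perp$, the class of $\xi_k(z')$ modulo $T_{z'}y'^\perp$ is also $O(k|v_k|)$, by $(i)$ of that lemma.

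Let $c_k=\max(1,|\xi_k|_{K_0})$. By Lemmas \ref{lem:korn} and \ref{lem:criterion}, a subsequence of $\xi_k/c_k$ tends to some $\zeta\in\fz$. If $c_k\to\infty$, then $\zeta\neq0$ and $\zeta(z)=0$, contrary to Lemma \ref{lem:flow}. So $c_k$ is bounded along a subsequence, and $Y\in\fz(z)$.

\smallskip\noindent{\it Step 2: the spaces $T_zu^\perp$ depend quadratically on $\psi(u)$.}
For $u\in M\setminus\{y\}$ let $\iota_u:E\to E_u(M)$ be inverse to the isomorphism in $(ii)$ of Lemma \ref{lem:rates}. Define
$$\Gamma(u):E\to Q,\qquad\Gamma(u)X=(\iota_uX)(z).$$
Its image is $T_zu^\perp/T_zM$ for $u\neq z$.

Parametrize the flags near $(p,L)$ by their line and by a coordinate $s\in T_pL$ along it, tangent to the identity at $(p,L)$. Trivialize the bundle of the spaces $E_u(N)$ near $(p,L)$ with fibre $E$. Let $s_k$ be the coordinate of $\tau_kz$ on $\tau_kM$. Let $F_k(s)$ be the map that takes $X\in E$, regards it as a motion of $\tau_kM$ fixing the point with coordinate $s_k+s$, and evaluates it at $\tau_kz$. The $F_k$ are uniformly bounded in $C^3$, $F_k(0)=0$, and $F_k'(0)s\to-[\cdot,s]$, the bracket at $(p,L)$.

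By Lemma \ref{lem:rates},
$$d\tau_k(z)\,\Gamma(u)=F_k\bigl(\psi_k(u)/k\bigr)I_k(u),\qquad\text{where }\psi_k(u)\to\psi(u),\quad I_k(u)\to\mathrm{Id}_E.$$
Since $\|d\tau_k(z)^{-1}\|=O(k^2)$, the third order Taylor remainder is negligible. So the polynomials
$$s\mapsto d\tau_k(z)^{-1}\Bigl(\frac1kF_k'(0)s+\frac1{2k^2}F_k''(0)(s,s)\Bigr),$$
evaluated at $\psi_k(u)$, converge to $\Gamma(u)$. The image of $\psi$ is open, so their coefficients converge, by interpolation at finitely many points. We obtain a linear map $\Gamma_1$ and a quadratic map $\Gamma_2$ with
\begin{equation}\label{eq:Gamma}
\Gamma(u)=\Gamma_1(\psi(u))+\Gamma_2(\psi(u)),\qquad\bar P\,\Gamma_1(s)=-[\cdot,s],\qquad\Gamma_2(s)E\subset W.
\end{equation}

The differential of $\lambda(p,\cdot)$ vanishes on $E_y(M)$. So $\|\iota_u\|\to\infty$, and hence $\|\Gamma(u)\|\to\infty$, as $u\to y$. By \eqref{eq:Gamma} the local diffeomorphism $\psi$ is proper. It is thus a connected covering of $T_pL$, which proves $(i)$.

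\smallskip\noindent{\it Step 3: the ranks.}
Let $s\neq0$ and $u_t=\psi^{-1}(ts)$, $t>0$. Then $\Gamma(u_t)E\subset\Gamma_1(s)E+W$. As $t\to\infty$ we have $u_t\to y$ and $\Gamma(u_t)E\to S$. Therefore
\begin{equation}\label{eq:S}
S\subset\Gamma_1(s)E+W.
\end{equation}
Let $J(s)$ be the image of $\Gamma_1(s)E$ in $Q/S$. Since $\dim S=\dim E=n$, we get $\dim J(s)\leq\dim W$.

By \eqref{eq:normal}, $Q/S=T_M\cL/(E_z(M)+E_y(M))$ is the target of $\beta_w$. In it, $J(s)$ is the image of $E_{u_t}(M)$ for every $t>0$. When $u\to y$ with limiting unit direction $w$, the maps $E_u(M)\to Q/S$ divided by $\dist(u,y)$ converge to $-\beta_w$, by \S\ref{sec:2.2}. Hence
$$r\leq\rk\beta_w\leq\dim J(\psi(u))\leq\dim W\leq r$$
for $u$ close to $y$. This proves $(ii)$. It also gives $W=\fz(z)$ and $\dim J(s)=r$ for all $s\neq0$.

Now $\Gamma_1(s)E+W$ has dimension $n+r$. So $\Gamma_1(s)$ is injective modulo $W$, and $(iii)$ follows from \eqref{eq:Gamma}.

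Finally, $P$ has rank $d$ and maps $\cC_z$ onto $\cC_p$. Its image is spanned by $\cC_p$ and $P(T_zy^\perp)$. By \eqref{eq:S} we have $\bar PS\subset[E,s]$, and this lies in $\spn\cC_p/T_pL$. So the image of $P$ is $\spn\cC_p$, which gives $(iv)$.
\end{proof}

The line $L\ni p$ was arbitrary. So the bracket is nonsingular at all flags whose point is close to $p$, and the cones at such points are submanifolds. The next argument splits into the cases $2r\leq m$ and $2r>m$. The first case needs one more lemma.

\begin{lemma}\label{lem:small}
Assume $2r\leq m$ and let $L\ni p$. For flags $c=(z,M)$ near $(p,L)$ there are subspaces $H_c\subset T_z\cP$ of dimension $m+n-r$, depending smoothly on $c$, such that
\begin{equation}\label{eq:H}
H_c\subset T_a\cC_z\ \text{ for all }a\in T_zM\setminus\{0\},\qquad H_c\subset T_zu^\perp\ \text{ for all }u\in M\setminus\{z\}.
\end{equation}
\end{lemma}

\begin{proof}
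First let $z\in\cU$, with the notation of the previous proof. Fix $w\neq0$ in $T_yM$. The vectors $w'$ with $A_\fz w\cap A_\fz w'\neq0$ have the form $(A_{\zeta'}|_{T_yM})^{-1}A_\zeta w$. This expression is invariant under a common scaling of $\zeta,\zeta'$, so these vectors form a null set, as $2r-1<m$.

Let $\beta_w(X)=0$. The rank of $\beta_{w+tw'}$ is constant for small $t$, so differentiating along a curve in the kernels gives $\beta_{w'}(X)\in A_\fz w$. Also $\beta_{w'}(X)\in A_\fz w'$. Thus $\beta_{w'}(X)=0$ for almost all $w'$, and hence for all. So the maps $\beta_w$, $w\neq0$, have a common kernel $H\subset E_y(M)\cong S$, which is complementary to $W=\fz(z)$.

The space $\Gamma(u)E\cap S$ is the image in $Q$ of the kernel of $E_u(M)\to Q/S$. By Step 3 it tends to $H$ as $u\to y$. For $u=u_t$ it equals $(\Gamma_1(s)+t\Gamma_2(s))E'$, where $E'=\Gamma_1(s)^{-1}(S)$. The map $\Gamma_1(s)$ induces an isomorphism $E'\to S/W$. So this space is the graph of a map $H\to W$ that is affine in $t$ and tends to $0$ as $t\to\infty$. That map is therefore zero. Hence $H\subset\Gamma_1(s)E$ for all $s\neq0$, and $H\subset\Gamma(u)E$ for all $u\in M\setminus\{y,z\}$. Since $\Gamma_1(d\psi(a))E=[E_z(M),a]$, the preimage of $H$ in $T_z\cP$ satisfies \eqref{eq:H}.

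Now take $M$ meeting the given line $L$. Choose $w,w'\neq0$ with $A_\fz w\cap A_\fz w'=0$. Points of $M$ close to $y$ in these directions give $s,s'$ with $J(s)\cap J(s')=0$. By \eqref{eq:Gamma} and \eqref{eq:S}, $[E,s]\cap[E,s']=\bar PS$ has dimension $n-r$.

Extend $s,s'$ to smooth sections $a(c),a'(c)\in T_zM$ near $(p,L)$, and put $H_c=T_{a(c)}\cC_z\cap T_{a'(c)}\cC_z$. By semicontinuity $\dim H_c\leq m+n-r$ near $(p,L)$. On the dense set of flags with $z\in\cU$, the space $H_c$ contains the one constructed above. So the dimension is constant, $H_c$ is smooth, and \eqref{eq:H} holds everywhere by continuity.
\end{proof}

\subsection{The osculating distribution}\label{sec:4.3}

\begin{proposition}\label{prop:distr}
Near $p$ there are smooth vector fields $e_1,\dots,e_d$ with $e_i(z)\in\cC_z$, spanning a distribution $\cD$ of rank $d$, such that
$$\dist(v,\cD_z)\leq C\dist(z,p)^2\,|v|\qquad\text{for all }v\in\cC_z.$$
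\end{proposition}

\begin{proof}
Choose smooth sections $e_i$ of the cones that form a basis of $\spn\cC_p$ at $p$. Fix $L\ni p$, a point $y\in L\setminus\{p\}$ close to $p$, a second line $M\ni y$ and $z\in M\setminus\{y\}$. Put $V=T_yL$ and $V'=T_yM$. Call a smooth function $f$ on $\cC_y$ {\it admissible} if:
\begin{itemize}
\item[(a)] $f$ is linear on the tangent space of each line through $y$,
\item[(b)] $f(v+tA_\zeta v)$ is a polynomial in $t$ for all $v\in\cC_y$ and $\zeta\in\fz$,
\item[(c)] in the case $2r\leq m$, the restriction of $df_a$ to $H_{(y,L)}$ does not depend on $a\in V\setminus\{0\}$.
\end{itemize}
Restrictions of linear forms are admissible.

\smallskip\noindent{\it Step 1: the admissible functions form a space of dimension at most $d$.}
Let $v\in\cC_y\setminus V$ and $\zeta\neq0$. By Lemma \ref{lem:flow}, the straight line $A_\zeta v+\e v$ lies in $\cC_y$. On it an admissible $f$ equals $\e f(v+\e^{-1}A_\zeta v)$ for $\e\neq0$. This is a Laurent polynomial in $\e$ of degree at most $1$, and it is smooth at $\e=0$. Comparing the coefficients of $\e$ gives
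\begin{equation}\label{eq:jet}
v\in T_{A_\zeta v}\cC_y,\qquad f(v)=df_{A_\zeta v}(v).
\end{equation}

For $0\neq b\in V$, let $V'[b]$ be the span of those $w\in V'$ that satisfy $A_\zeta w=b$ for some $\zeta$. The map $\zeta\mapsto w$ is continuous and injective on $\fz\setminus\{0\}$, so $\dim V'[b]\geq r$ by invariance of domain. By \eqref{eq:jet}, $V\oplus V'[b]\subset T_b\cC_y$.

For $0\neq w\in V'$, let $\cC[w]=\cC_y\cap(w+T_yp^\perp)$. Near $w$ this is a manifold with tangent space $T_w\cC_y\cap T_yp^\perp\cong[E_y(M),w]$, of dimension $n$. Since $\beta_w$ has rank $r$, this tangent space meets $T_yz^\perp$ in dimension $n-r$. The space $T_yp^\perp\cap T_yz^\perp$ is complementary to $V+V'$ by \eqref{eq:split}. So $\cC[w]$ spans at least $n-r$ dimensions modulo $V+V'$. As $\dim\cC_y=m+n$, we conclude from \eqref{eq:jet} that
\begin{equation}\label{eq:tangent}
T_b\cC_y=V+V'[b]+\spn\cC[w]\qquad\text{for }0\neq b\in A_\fz w.
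\end{equation}

Impose on $f$ the $2m$ linear conditions $f|_V=0$ and $f|_{V'}=0$. Then $df_b$ vanishes on $V+V'[b]$ for all $b$, by \eqref{eq:jet}. Fix $0\neq a\in V$ and impose $df_a=0$, which amounts to at most $n-r$ further conditions. It remains to show that now $f=0$.

{\it The case $2r\leq m$.} By (c), every $df_b$ vanishes on $H_{(y,L)}$. This space lies in $T_yp^\perp$ by \eqref{eq:H}, so it meets $V'$ trivially. Counting dimensions gives $T_b\cC_y=H_{(y,L)}\oplus V'[b]$. Thus $df_b=0$ for all $b$, and $f=0$ by \eqref{eq:jet}.

{\it The case $2r>m$.} Write $a=A_{\zeta_0}w$ with $w\in V'$. Every $v\in\cC[w]$ has $A_{\zeta_0}v=a$, so $f=0$ on $\cC[w]$ by \eqref{eq:jet}. Then \eqref{eq:jet} and \eqref{eq:tangent} give $df_b=0$ for all non-zero $b\in A_\fz w$. For any $v\in\cC_y\setminus V$, the $r$-dimensional subspaces $A_\fz v$ and $A_\fz w$ of $V$ meet non-trivially. So $f(v)=0$ by \eqref{eq:jet}.

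\smallskip\noindent{\it Step 2: vanishing to second order.}
The cone $\cC_y$ contains the $d$ independent vectors $e_i(y)$. By Step 1 it spans exactly $\cD_y$, and every admissible function is the restriction of a linear form.

Let $\theta$ be a $1$-form near $y$ with $\theta(y)|_{\cD_y}=0$. Regard it as a function on the bundle of cones $\cC=\bigsqcup_u\cC_u$. It vanishes on the fibre $\cC_y$, so its derivative in a direction $Y\in T_y\cP$ is a well-defined function $f_{\theta,Y}$ on $\cC_y$. This function is bilinear in $Y$ and in the $1$-jet of $\theta$ at $y$.

We claim that $f_{\theta,Y}$ is admissible. Condition (a) is clear. If $\varphi_t$ is the flow of $\zeta\in\fz$, then
$$f_{\theta,Y}(d\varphi_tv)=f_{\varphi_t^*\theta,\,d\varphi_{-t}Y}(v).$$
Since $d\varphi_t(y)$ is unipotent, so is the action of $\varphi_t$ on $1$-jets of forms at $y$. This gives (b).

For (c), take smooth sections $a(c),b(c)\in T_uN\setminus\{0\}$ and $h(c)\in H_c$ over the flags $c=(u,N)$ near $(y,L)$. By \eqref{eq:H}, $h(c)$ is tangent to $\cC_u$ at both $a(c)$ and $b(c)$. The derivatives of $\theta|_{\cC_u}$ along $h(c)$ at these two points agree, since both equal $\theta(h(c))$. Differentiate this identity along a lift of $Y$. As $\theta$ vanishes identically on $\cC_y$, only the mixed derivatives survive, and we obtain $(df_{\theta,Y})_a(h)=(df_{\theta,Y})_b(h)$.

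Now let $\theta$ annihilate $\cD$ in a neighbourhood of $p$. Then $f_{\theta,Y}$ is the restriction of a linear form and vanishes at all $e_i(y)$, so it is zero. Thus the function $\theta$ on $\cC$ vanishes along $\cC_y$ together with its differential. Letting $y\to p$, we get the same along $\cC_p$, which is the required estimate.
\end{proof}

\section{The Moufang property}\label{sec:5}

\subsection{Translations and dilations}\label{sec:5.1}

\begin{proposition}\label{prop:trans}
Let $p$ be a centre. Then:
\begin{itemize}
\item[$(i)$] $\cU_p$ is contained in a single $G$-orbit,
\item[$(ii)$] for every $z_0\in\cU_p$ there is a flow $\delta_t$ in $G$ that fixes every line $M\ni z_0$ and acts on $M\cap\cU_p$ as multiplication by $e^t$, in the coordinate \eqref{eq:psi} centred at $z_0$.
\end{itemize}
\end{proposition}

\begin{proof}
We keep the notation of \S\ref{sec:4} and write $\e=1/k$. Let $K\subset\cU$ be compact.

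\smallskip\noindent{\it Step 1: the model.}
Take $z\in\cU$ collinear with points $y\in L$ and $y'\in L'$ close to $p$, where $L\neq L'$ pass through $p$. The pencils of $y$ and $y'$ embed in the Grassmannians. So by $(ii)$ of Lemma \ref{lem:flow}, the lines $\tau_k(zy)$ and $\tau_k(zy')$ are within $O(\e)$ of $L$ and $L'$. Intersection of distinct concurrent lines is smooth, so $\dist(\tau_kz,p)=O(\e)$. By Lemma \ref{lem:rates}, all of $\tau_k(K)$ is within $O(\e)$ of $p$.

Choose coordinates $(x_1,x_2)\in\R^d\times\R^r$ centred at $p$ with $\cD_p=\R^d$. Then $\cD$ has an equation $dx_2=\omega(x_1,dx_1)+\omega'(x_2,dx_1)+O(|x|^2)dx_1$ with $\omega,\omega'$ bilinear. Replacing $x_2$ by $x_2-\frac12\omega(x_1,x_1)-\omega'(x_2,x_1)$, we may assume that $\omega'=0$ and that $\omega$ is skew. By Proposition \ref{prop:distr}, the form $\theta=dx_2-\omega(x_1,dx_1)$ satisfies
\begin{equation}\label{eq:theta}
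|\theta(v)|\leq C\dist(z,p)^2|v|\qquad\text{for }v\in\cC_z.
\end{equation}

The affine maps $(x_1,x_2)\mapsto(x_1-b_1,\,x_2-b_2-\omega(b_1,x_1))$ preserve $\theta$. Using them, we move the origin to $\tau_kz_0$ for each $k$. These changes of coordinates tend to the identity. On $\tau_k(K)$ we have $x_1=O(\e)$. Integrating \eqref{eq:theta} along the images of polygonal paths from $z_0$ then gives $x_2=O(\e^2)$.

Let $Y=(Y_1,Y_2)$ be a vector at a point of $\tau_k(K)$. Write it as $\sum c_ie_i+(0,Y')$. Then $|c_i|\leq C|Y_1|$ and $|Y'|\leq|Y_2|+C\e|Y_1|$. The $e_i$ are tangent to lines, so Lemma \ref{lem:rates} yields
\begin{equation}\label{eq:aniso}
|d\tau_k^{-1}Y|\leq C\bigl(\e^{-1}|Y_1|+\e^{-2}|Y_2|\bigr).
\end{equation}

For a bounded sequence $a_k\in\R^d$ and $\sigma\in\{0,1\}$, consider the vector fields
$$X_k=\bigl(\e a_k+\sigma x_1,\ \e\,\omega(a_k,x_1)+2\sigma x_2\bigr),\qquad\xi_k=\tau_k^*X_k.$$
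The Lie derivative of $\theta$ along $X_k$ is $2\sigma\theta$. By \eqref{eq:aniso}, the $\xi_k$ are bounded on $K$.

\smallskip\noindent{\it Step 2: $\df_K\xi_k=O(\e)$.}
Parametrize the lines near $p$ by a smooth map $\Phi(z,\ell,s)$, where $z$ is near $p$, $\ell\in\cL_p$ and $s\in T_p\ell$ is small. Here $s\mapsto\Phi(z,\ell,s)$ is a chart, centred at $z$, of the line through $z$ labelled by $\ell$. By \eqref{eq:theta}, the smooth function $\Theta=\theta(\partial_s\Phi)$ vanishes to second order at $z=p$, $s=0$. So in the relevant range $\dist(z,p)+|s|=O(\e)$ we have $\Theta=O(\e^2)$ and $d\Theta=O(\e)$.

Take $z\in\tau_k(K)$ and a line $\gamma(s)=\Phi(z,\ell,s)$ through it. Move this line in the family
$$\gamma^h(s)=\Phi\bigl(z+hX_k(z),\,\ell,\,e^{\sigma h}s\bigr).$$
Its velocity at $h=0$ is $Y=\partial_z\Phi\,X_k(z)+\sigma\,\partial_s\Phi\,s$. Put $R=X_k\circ\gamma-Y$, so that $R(0)=0$. The terms $\sigma\partial_s\gamma_1$ cancel in $\partial_sR_1$, and $X_k(z)=O(\e)$. Hence $\partial_sR_1=O(\e)$ and $R_1=O(\e^2)$.

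Under a variation of $\gamma$ with velocity $Z$, the derivative of $\theta(\partial_s\gamma)$ is
$$\partial_sZ_2-\omega(Z_1,\partial_s\gamma_1)-\omega(\gamma_1,\partial_sZ_1).$$
For $Z=X_k\circ\gamma$ this equals $2\sigma\Theta=O(\e^2)$. For $Z=Y$ it equals $\sigma\Theta+\partial_z\Theta\,X_k(z)+\sigma\,\partial_s\Theta\,s=O(\e^2)$. Subtracting, we get $\partial_sR_2=O(\e^2)$ and so $R_2=O(\e^3)$.

By \eqref{eq:aniso}, $d\tau_k^{-1}R=O(\e)$. The field $d\tau_k^{-1}Y$ is the velocity of a family of lines, so the estimate of the defect follows.

\smallskip\noindent{\it Step 3: the limits.}
By Lemma \ref{lem:korn}, a subsequence of $\xi_k$ converges to some $\xi\in\fg$.

Given $v\in\cC_{z_0}$, take $\sigma=0$ and $\e a_k=(d\tau_kv)_1$. By \eqref{eq:theta}, $(d\tau_kv)_2=O(\e^3)$, so $\xi(z_0)=v$ by \eqref{eq:aniso}. Together with $(iv)$ of Proposition \ref{prop:ranks}, this shows that the values of $\fg$ span $T_{z_0}\cP$. So the orbit of every $z_0\in\cU$ is open. As $\cU$ is connected, $(i)$ follows.

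Now take $\sigma=1$ and $a_k=0$. At $z=\tau_kz_0$ we have $X_k(z)=0$, so $Y$ is the Euler field of the parameter $s$. By Step 2, the limit $\xi$ is tangent to each line through $z_0$, and it is the Euler field of $\psi$ there. This proves $(ii)$.
\end{proof}

\subsection{Proofs of the main theorems}\label{sec:5.2}

\begin{proof}[Proof of Theorem \ref{T1}]
By Propositions \ref{prop:contract} and \ref{prop:centre}, up to duality there is a centre $p$.

We first find two opposite centres or two opposite axes. Take $z_0\in\cU_p$ and the flow $\delta_t$ of Proposition \ref{prop:trans}. It fixes $p^\perp\cap z_0^\perp$ pointwise. If $\delta_tp\neq p$ for some $t$, then these two centres are both collinear with two opposite points, so they are opposite.

Otherwise $\delta_t$ fixes an ordinary quadrangle with $v_0=p$ and $v_4=z_0$. For the sequence $\delta_k$, the point $v_4$ is neutral and the line $v_3$ is backward. By $(i)$ and $(iii)$ of Lemma \ref{lem:dyn}, a subsequence contracts from $z_0$ to $p$. By Proposition \ref{prop:centre}, either $z_0$ is a centre, and we are done, or $z_0$ lies on an axis. In the latter case every point of $\cU_p$ lies on an axis, by Proposition \ref{prop:trans}. Pairwise concurrent lines pass through one point, so they cannot cover an open set. Hence two of the axes are opposite.

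After dualizing if necessary, let $p,p'$ be opposite centres. By Proposition \ref{prop:trans}, every $z\in\cU_p$ lies in the orbit of $p'$ and is thus a centre. So $\cU_z$ lies in a single orbit, which is the same one because $\cU_z$ meets $\cU_p$. Every point is opposite to some $z\in\cU_p$. Therefore $G$ is transitive on $\cP$ and all points are centres.

Let $L\ni p$ and $y\in L\setminus\{p\}$. By Lemma \ref{lem:flow}, a non-trivial flow with centre $y$ fixes $p$, acts unipotently on $T_p\cP$, and moves every line through $p$ towards $L$. Let $G_1\subset GL(T_p\cP)$ be generated by all these unipotent one-parameter groups. Its Lie algebra is algebraic \cite[\S7]{Bo}. So $G_1$ is the identity component of a real algebraic group, and its orbits on the Grassmannian are locally closed. In the compact set $\{T_pL:L\in\cL_p\}$ every $G_1$-orbit is dense, hence open. So there is only one orbit.

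Thus $G$ is flag-transitive. By \cite[Part II, Theorem A]{GKK}, a compact connected polygon is flag-homogeneous if and only if it is Moufang.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T2}]
The building of a simple Lie group satisfies $(ii)$--$(v)$, and $(ii)$ implies $(i)$ by Theorem \ref{T1}. It is thus enough to exclude $(iii)$--$(v)$ when $G$ is compact. In that case $G$ is a Lie group acting smoothly \cite[Ch.~V]{MZ}, so it preserves a Riemannian metric on $\cP$ and on $\cL$.

Orbits of closed subgroups of $G$ are compact, which excludes $(iv)$. A dense orbit on $\cF$ would make $\Delta$ flag-homogeneous, hence Moufang, and then $G$ would not be compact. This excludes $(v)$.

Up to duality, a root elation $g$ fixes all points of a line $L$ and all lines through two points $y,u\in L$. The orthogonal map $dg(y)$ is trivial on $T_yL$ and on $T_yu^\perp/T_yL\cong E_u(L)$, hence on $T_yu^\perp$. Let $M,M'$ be two further lines through $y$. For $v\in T_yM$ choose $v'\in T_yM'$ with $v-v'\in T_yu^\perp$. Then
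$$dg(v)-v=dg(v')-v'\in T_yM\cap T_yM'=0.$$
So $dg(y)=1$, and the isometry $g$ is the identity. This excludes $(iii)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T3}]
By \cite{Im} the quadrangle is smooth, and its parameters are the multiplicities. If it is not Moufang, then $G$ is compact by Theorem \ref{T1} and a Lie group by \cite[Ch.~V]{MZ}. The listed pairs are the parameters of the compact connected Moufang quadrangles \cite{GKK}.
\end{proof}

\begin{thebibliography}{FKM}

\bibitem[BP]{BP} E. Bedford, S. Pinchuk, {\it Domains in $\mathbb C^2$ with noncompact groups of holomorphic automorphisms}, Math. USSR-Sb. {\bf 63} (1989), 141--151.

\bibitem[Bd]{Bd} R. B\"odi, {\it Smooth stable and projective planes}, Habilitationsschrift, T\"ubingen, 1996.

\bibitem[BK]{BK} R. B\"odi, L. Kramer, {\it On homomorphisms between generalized polygons}, Geom. Dedicata {\bf 58} (1995), 1--14.

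\bibitem[Bo]{Bo} A. Borel, {\it Linear algebraic groups}, 2nd ed., Springer, 1991.

\bibitem[BS]{BS} K. Burns, R. Spatzier, {\it On topological Tits buildings and their classification}, Publ. Math. IH\'ES {\bf 65} (1987), 5--34.

\bibitem[Fe]{Fe} J. Ferrand, {\it The action of conformal transformations on a Riemannian manifold}, Math. Ann. {\bf 304} (1996), 277--291.

\bibitem[FKM]{FKM} D. Ferus, H. Karcher, H.-F. M\"unzner, {\it Cliffordalgebren und neue isoparametrische Hyperfl\"achen}, Math. Z. {\bf 177} (1981), 479--502.

\bibitem[Fr]{Fr} C. Frances, {\it Sur le groupe d'automorphismes des g\'eom\'etries paraboliques de rang $1$}, Ann. Sci. \'Ecole Norm. Sup. {\bf 40} (2007), 741--764.

\bibitem[Fk]{Fk} S. Frankel, {\it Complex geometry of convex domains that cover varieties}, Acta Math. {\bf 163} (1989), 109--149.

\bibitem[GKK]{GKK} T. Grundh\"ofer, N. Knarr, L. Kramer, {\it Flag-homogeneous compact connected polygons}, Geom. Dedicata {\bf 55} (1995), 95--114; Part II, Geom. Dedicata {\bf 83} (2000), 1--29.

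\bibitem[Im]{Im} S. Immervoll, {\it Isoparametric hypersurfaces and smooth generalized quadrangles}, J. Reine Angew. Math. {\bf 554} (2003), 1--17.

\bibitem[K1]{K1} L. Kramer, {\it Compact polygons}, Dissertation, T\"ubingen, 1994; arXiv:math/0104064.

\bibitem[K2]{K2} L. Kramer, {\it Homogeneous spaces, Tits buildings, and isoparametric hypersurfaces}, Mem. Amer. Math. Soc. {\bf 158} (2002), no. 752.

\bibitem[MZ]{MZ} D. Montgomery, L. Zippin, {\it Topological transformation groups}, Interscience, 1955.

\bibitem[Ob]{Ob} M. Obata, {\it The conjectures on conformal transformations of Riemannian manifolds}, J. Differential Geom. {\bf 6} (1971), 247--258.

\bibitem[Ot]{Ot} J. Otte, {\it Smooth projective translation planes}, Geom. Dedicata {\bf 58} (1995), 203--212.

\bibitem[Ra]{Ra} N. Radu, {\it A topological characterization of the Moufang property for compact polygons}, Trans. Amer. Math. Soc. {\bf 369} (2017), 2151--2181.

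\bibitem[Sc]{Sc} R. Schoen, {\it On the conformal and CR automorphism groups}, Geom. Funct. Anal. {\bf 5} (1995), 464--481.

\bibitem[Sh]{Sh} A. E. Schroth, {\it Topological circle planes and topological quadrangles}, Pitman Research Notes in Mathematics {\bf 337}, Longman, 1995.

\bibitem[SV]{SV} G. F. Steinke, H. Van Maldeghem, {\it Generalized quadrangles and projective axes of symmetry}, Beitr\"age Algebra Geom. {\bf 51} (2010), 191--207.

\bibitem[Ta]{Ta} N. Tanaka, {\it On differential systems, graded Lie algebras and pseudo-groups}, J. Math. Kyoto Univ. {\bf 10} (1970), 1--82.

\bibitem[Th]{Th} G. Thorbergsson, {\it Clifford algebras and polar planes}, Duke Math. J. {\bf 67} (1992), 627--632.

\end{thebibliography}

\end{document}
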